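\documentclass{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\DeclareMathOperator*{\E}{\mathbb{E}}
\let\Pr\relax
\DeclareMathOperator*{\Pr}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inprod}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Nearly optimal $\ell_2$ sampling in insertion-only streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An insertion-only stream $a_1,\ldots,a_m\in[n]$ determines a vector $x$ whose $i$th coordinate counts the occurrences of $i$. An $\ell_p$ sampler reads the stream once and returns $i$ with probability roughly $x_i^p/\|x\|_p^p$. Any sampler needs $\Omega(\lg n)$ bits of memory. For $p<2$ this is known to be achievable up to $\lg\lg n$ factors, but for $p=2$ the best bound has been $\tilde\Oh(\lg^2 n)$ \cite{LNSW25}. We close this gap up to $\lg\lg n$ factors. For constant relative error and $m=\mathrm{poly}(n)$, we give an $\ell_2$ sampler that uses $\Oh(\lg n\,(\lg\lg n)^6)$ bits, works for every order of arrival, and needs no random oracle. It is driven by a clock that measures time by the growth of the norm, reminiscent of the checkpoint argument used for norm tracking in \cite{BDN17}.
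\end{abstract}

\section{Introduction}

Sampling from a stream goes back at least to reservoir sampling \cite{Vitter85}, which uses $\Oh(\lg(nm))$ bits to return an item with probability proportional to its frequency. Monemizadeh and Woodruff \cite{MW10} studied sampling in proportion to a power of the frequency, and applied it to moment estimation, heavy hitters and cascaded norms. The exponent $2$ is of particular interest: it is the largest for which polylogarithmic space is possible, and samples drawn with it can be used to estimate the higher moments.

\begin{definition}
An {\em\textbf{$\ell_p$ sampler}} with relative error $\eps$ and failure probability $\delta$ is a one-pass algorithm that, on every nonempty stream, outputs \textsc{fail} with probability at most $\delta$ and otherwise outputs an index, in such a way that
$$
\forall i\in[n],\quad \Pr(\text{output } i\mid \text{no failure})=(1\pm\eps)\frac{x_i^p}{\|x\|_p^p}.
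$$
\end{definition}

Much of the literature also permits an additive error $1/\mathrm{poly}(n)$, which we will not need. In the discussion below $\eps,\delta$ are constants, $m=\mathrm{poly}(n)$, and $\tilde\Oh$ hides powers of $\lg\lg n$.

The problem was first understood in the turnstile model, which allows deletions. After the precision sampling technique of \cite{AKO11}, it was shown in \cite{JST11} that $\Theta(\lg^2n)$ bits are necessary and sufficient for $p<2$. Jayaram and Woodruff \cite{JW18} gave {\em perfect} samplers, which have no relative error, using $\tilde\Oh(\lg^2 n)$ bits for $p<2$ and $\Oh(\lg^3n)$ bits for $p=2$. For perfect turnstile sampling the extra logarithm at $p=2$ is now known to be necessary; see the account in \cite{WZ26}.

Without deletions one can do better. Pettie and Wang \cite{PW25} gave exact samplers for $p\le1$ that use a constant number of words and a random oracle. Lin, Nguyen, Swartworth and Woodruff \cite{LNSW25} obtained $\tilde\Oh(\lg n)$ bits for every $p<2$. This nearly matches the $\Omega(\lg n)$ bits needed to remember a stream of length one. For $p=2$ their bound is $\tilde\Oh(\lg^2n)$, which is the best we are aware of. This leaves the question of whether $p=2$ costs an extra logarithm in insertion-only streams as well.

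The extra factor has a natural source. Precision sampling rescales the coordinates at random and looks for an unusually large one. When $p<2$ that coordinate holds a constant fraction of the squared $\ell_2$ norm of the rescaled vector. When $p=2$ the fraction is only $1/k$ with $k\approx\lg n$. Heavy hitter algorithms such as \cite{BCIW16,BCINWW17} then keep at least $k$ counters of $\lg n$ bits each. Such counters cannot be shortened in general, since estimating $\|x\|_2$ to relative error $1/\sqrt k$ takes $\Omega(k\lg n)$ bits in this range of $k$ \cite{BZ25}.

\paragraph{Our contribution.} We show that the extra logarithm is unnecessary. With $L=\lg(nm/\eps)$, Theorem~\ref{thm:sampler} gives an $\ell_2$ sampler for insertion-only streams that uses
$$
\Oh\left(\eps^{-3}\lg(1/\eps)\,\lg(1/\delta)\cdot L\,\lg^6(L/\eps)\right)
$$
bits in the worst case, including all random seeds. For constant $\eps,\delta$ this is $\Oh(\lg n\,(\lg\lg n)^6)$. Together with \cite{LNSW25}, it shows that the space complexity of insertion-only $\ell_p$ sampling is $\tilde\Theta(\lg n)$ throughout $0<p\le2$. The main step is Theorem~\ref{thm:detector}: for $k\ge\lg(nm)$, an item holding a $1/k$ fraction of $\|x\|_2^2$ can be reported online using $\Oh(k\lg^5k)$ {\em bits}. We do not determine the power of $\lg\lg n$, our sampler is not perfect, and we make no attempt to optimize update time.

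The closest earlier algorithms assume randomness in the order of arrival. Braverman, Garg and Woodruff \cite{BGW20} found heavy hitters in random-order streams using short fingerprints and a sub-universe that changes with time. Velusamy and Yu \cite{VY25} needed only the heavy items to be randomly placed, given a random oracle and the value of the norm. We use several of their ideas, as described in Section~\ref{sec:overview}. To handle arbitrary order we use a norm-based clock and a lemma from the analysis of norm tracking by B{\l}asiok, Ding and Nelson \cite{BDN17}, which in turn builds on \cite{BCIW16,BCINWW17}.

\section{Notation}

Logarithms are in base $2$, and $\|\cdot\|$ is the $\ell_2$ norm. We call $t\in[m]$ a {\em position} and $a_t$ its {\em item}. The stream is fixed in advance, and an upper bound on $m$ is known. An algorithm may toss fresh coins, but pays for every random bit that it stores.

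For an interval $I$ of positions, $x(I)$ is the frequency vector of the updates in $I$, and $F(I)=\|x(I)\|^2$. Since frequencies are nonnegative, $\sum_jF(I_j)\le\|x\|^2$ for disjoint intervals $I_j$. We often use the bound
\begin{equation}\label{eq:count}
\#\{t\in I: a_t\text{ occurs at least $d$ times in }I\}\le F(I)/d .
\end{equation}

\section{Preliminaries}

The first lemma is a consequence of the Paley--Zygmund inequality.

\begin{lemma}[{\cite[Corollary 4]{BDN17}}]\label{lem:pz}
If $\sigma\in\{\pm1\}^n$ is a vector of $4$-wise independent uniform signs, then $\Pr(\inprod{\sigma,v}^2\ge\frac23\|v\|^2)\ge\frac1{27}$ for every $v\in\mathbb R^n$.
\end{lemma}

The next is the Chernoff bound for a random walk on an explicit constant-degree expander.

\begin{lemma}[\cite{Gillman98}]\label{lem:expander}
From $\Oh(b+G)$ random bits one can generate, in space $\Oh(b+G)$, individually uniform strings $\omega_1,\ldots,\omega_G\in\{0,1\}^b$ with the following property. For every set of density at least $1/50$ in $\{0,1\}^b$ and every $j\le G$, the probability that fewer than $j/100$ of $\omega_1,\ldots,\omega_j$ lie in the set is $\Oh(e^{-\Omega(j)})$.
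\end{lemma}

We also need a form of the classical one-sided maximal inequality.

\begin{lemma}\label{lem:maximal}
Let $y_1<\cdots<y_H$ be reals, let $\alpha>0$, and let $E\subset\mathbb R$ have Lebesgue measure $|E|$. There are at most $|E|/\alpha$ indices $j$ for which some $y>y_j$ satisfies
$$
[y_j,y]\subset E\quad\text{and}\quad y-y_j\ge\alpha\cdot\#\{l:y_j\le y_l<y\}.
$$
\end{lemma}
\begin{proof}
Take the first such $j$ and a corresponding $y$, discard all indices $l$ with $y_l\in[y_j,y)$, and repeat. The intervals obtained are disjoint subsets of $E$, and one of length $\ell$ discards at most $\ell/\alpha$ indices.
\end{proof}

\section{Overview of approach}\label{sec:overview}

After rescaling, the task is to notice an item with $H$ occurrences in a stream with $\|x\|^2\le kH^2$. Suppose first that the stream lasts $H$ units of time and that this item arrives once per unit. We could then sample and hold, in the spirit of \cite{EV03}: pick each position with probability $1/H$, and keep its item as long as it continues to arrive at about this rate. An item of frequency $f$ is picked $f/H$ times in expectation and kept for time $\Oh(f)$. So $\Oh(\|x\|^2/H^2)=\Oh(k)$ items are held on average.

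We cannot afford the names of these items. Instead, an item may be picked only at times assigned to it by a hash function. A held item is then described by a {\em record} of $\Oh(\lg k)$ bits, consisting of its approximate count, the approximate time at which it was picked, and a fingerprint. Many rare items fit the same description, so a record's count is raised only after a brief check that uses a full name. Checks are brief enough to share a single register. The accounting above, the coarsening of stored times, and the sharing of full-size memory all appear in \cite{VY25}.

In an arbitrary order there is no given notion of time for which this works. In \cite{BDN17}, the stream is cut wherever the norm of the increment reaches a threshold, and a maximal inequality replaces a union bound over the positions between cuts. Those cuts are made at one scale and exist only in the proof. We compute something similar online, at all scales at once. A signed counter $\inprod{\sigma,x}$ and one further bit per scale give a clock on which an interval $I$ is unlikely to last much less than $F(I)$. This keeps the shared register mostly free.

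The heavy item may still be unevenly spread on this clock, in three ways. It may arrive in bursts and miss its assigned times, so we make the assignment depend on the size of the burst. It may have long gaps, but Lemma~\ref{lem:maximal} shows that most starting points avoid these at every scale simultaneously. Finally, it may arrive just when too many records are held. We therefore reserve separate space for records of different arrival rates. Fast records can crowd their space only for a short total time, and an item can have many occurrences in that time only by being faster still.

Section~\ref{sec:detector} carries this out, and Section~\ref{sec:sampler} derives the sampler by precision sampling \cite{AKO11,JST11}.

\section{Analysis}

We begin with two lemmas on signed counters. The first constructs the clock. Until Section~\ref{sec:sampler}, let $L=\lceil\lg(4nm)\rceil$.

\begin{lemma}\label{lem:clock}
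Let $k\ge L$ be larger than an absolute constant. Using $\Oh(L\lg k)$ bits, one can maintain an integer $T(t)\le\mathrm{poly}(m,k)$, strictly increasing from $T(0)=0$, such that $\E T(m)\le k^4\|x\|^2$ and, for any fixed $t<t'$,
$$
\Pr\left(T(t')-T(t)<F((t,t'])/24\right)\le k^{-5}.
$$
\end{lemma}
\begin{proof}
Let $\sigma$ be $4$-wise independent signs and $Z(t)=\inprod{\sigma,x([t])}$, so that $Z$ moves by $\pm1$ at each update. For $0\le g\le\lg m$, consider the multiple of $2^g$ most recently visited by $Z$. Let $N_g(t)$ be the number of times it has changed, and put $T_\sigma(t)=\sum_g4^gN_g(t)$. This multiple is at distance less than $2^g$ from $Z(t)$, so given $Z(t)$ it is specified by one bit. Hence $T_\sigma$ can be maintained in $\Oh(L)$ bits. It is strictly increasing because $N_0(t)=t$.

Let $d=|Z(t')-Z(t)|$. If $2^{g+1}\le d<2^{g+2}$, then $Z$ visits two different multiples of $2^g$ during $[t,t']$, so $N_g$ increases. Thus $T_\sigma(t')-T_\sigma(t)\ge d^2/16$, and this also holds when $d\le1$. By Lemma~\ref{lem:pz}, the increment is at least $F((t,t'])/24$ with probability at least $1/27$.

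The changes counted by $N_g$ cut out disjoint intervals, on each of which $Z$ moves by $\pm2^g$. As in the Rademacher--Menshov argument, split each into at most $2L$ dyadic intervals and apply Cauchy--Schwarz:
$$
4^gN_g(m)\le2L\sum_{I\text{ dyadic}}\inprod{\sigma,x(I)}^2 .
$$
Each dyadic length contributes at most $\|x\|^2$ to the expectation of the sum. So $\E T_\sigma(m)\le2L^3\|x\|^2$. Take $T$ to be the sum of $\Oh(\lg k)$ independent copies of $T_\sigma$.
\end{proof}

The second lemma gives a norm estimate that is very rarely far too small. We need this to obtain relative error even for coordinates of tiny probability.

\begin{lemma}\label{lem:norm}
There is a constant $C$ such that, for $0<\eps\le1/4$ and $x\ne0$, one can compute a number $1\le r\le Cm$ using $\Oh(L\lg(1/\eps))$ bits, with
$$
\Pr(\|x\|\le r\le C\|x\|)\ge\tfrac12\qquad\text{and}\qquad\E\left(r^{-2}\mathbf 1_{r<\|x\|}\right)\le\eps\|x\|^{-2}.
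$$
\end{lemma}
\begin{proof}
Use Lemma~\ref{lem:expander} to generate seeds for $G=L+\Oh(1)$ vectors $\sigma_g$ of $4$-wise independent signs. With independent signs $\xi_g$, maintain the single number
$$
Y=\sum_{g=1}^G\xi_g\,64^{-g}\inprod{\sigma_g,x}.
$$
This takes $\Oh(L)$ bits. Moreover $|Y|\le m$ and $\E Y^2\le\|x\|^2$.

Call $g$ good if $\|x\|/2\le|\inprod{\sigma_g,x}|\le8\|x\|$. This has probability at least $1/27-1/64\ge1/50$. The magnitudes of successive good terms of $Y$ fall by a factor of at least $4$. If $d$ of the first $j$ indices are good, the $2^d$ signed sums of their terms are therefore at least $64^{-j}\|x\|/2$ apart. Conditioning on everything except these $d$ signs gives
$$
\Pr\left(|Y|<64^{-j}\|x\|/4\right)\le\E2^{-d}=\Oh(e^{-\Omega(j)}).
$$
Hence there are constants $C_0,c_0>0$ with $\Pr(C_0|Y|<\|x\|/y)\le y^{-c_0}/100$ for all $1\le y\le m$. Also $\Pr(|Y|>10\|x\|)\le1/100$.

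Let $r$ be the median of $b$ independent copies of $\max\{1,C_0|Y|\}$, for a sufficiently large odd $b=\Oh(\lg(1/\eps))$. Then $\Pr(r>10C_0\|x\|)\le5^{-b}$, and
$$
\Pr(r<\|x\|/y)\le5^{-b}y^{-c_0b/2}\le\tfrac\eps2y^{-4}
$$
for all $y\ge1$, the event being impossible for $y>m$. Both claims follow, the second by integrating this tail.
\end{proof}

\subsection{Reporting a heavy item}\label{sec:detector}

We are given $k\ge\lg(nm)$ and a power of two $H\le m$. Increase $k$ by at most a constant factor to a large power of two. Then repeat every update $k^6$ times, and multiply $H$ by $k^6$. In this way we may assume $k\ge L$ and $H\ge k^6$. Set
$$
p=1/H,\quad h=H/16,\quad R=4\lg k,\quad Q=k^9,\quad P=k^{12},\quad V=k^{15},\quad J=\lg(128P),\quad s=2^{16}kRJ^2 .
$$

\paragraph{Time, cells and marks.} The {\em time} of position $t$ is $\tau(t)=T(t)/(k^6H)$, where $T$ is the clock of Lemma~\ref{lem:clock}. The {\em levels} are the powers of two from $1$ to $h$, so there are at most $k$ of them. A {\em cell} of level $c$ is a time interval $[vc/P,(v+1)c/P)$ with $v$ an integer. Let $B_c(t)$ be the cell of level $c$ containing $\tau(t)$.

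The {\em burst level} $D(t)$ is the least level $D<h$ such that $a_t$ occurs at most $D$ times from position $t$ to the end of $B_D(t)$, counting $t$ itself. If there is no such level, $D(t)=h$. Observe that
\begin{equation}\label{eq:burst}
\text{in a cell of level $D<h$, each item has at most $D$ occurrences of burst level $D$.}
\end{equation}

Let $\kappa_D=\max\{p,1/(VD)\}$. Each pair consisting of an item and a cell of level $D$ is {\em marked} with probability $p/\kappa_D\le pVD$. The marks are given by a pairwise independent hash function. An item is {\em eligible} for a cell $B$ if it is marked in some cell contained in $B$.

\paragraph{Records.} To take a {\em fingerprint} of an item, view its bits as the coefficients of a polynomial over the field of size $k^{81}$, choose a fresh random point, and store the point and the value there. Any other fixed item agrees with the fingerprint with probability at most $k^{-80}$.

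The algorithm keeps an ordered list of {\em records}. A record consists of a level $c<h$, a cell $B$ of level $c$, and a fingerprint. It {\em matches} the items that are eligible for $B$ and agree with the fingerprint. Its {\em age} is the time since the start of $B$. Its {\em class} is the least power of two $\gamma\ge2/P$ such that its age is at most $\gamma c$. Three rules are enforced whenever the time or the list changes.
\begin{itemize}
\item {\em Expiry.} A record of age more than $128c$ is deleted, or not created in the first place. Thus there are $J$ classes.
\item {\em Quota.} For each level $c$, time is divided into epochs of length $128c$. Once $Q$ records of level $c$ have been created in an epoch, further ones are discarded.
\item {\em Capacity.} In each class, only the first $s$ records in the list are kept.
\end{itemize}
A record is never created before its cell starts. So the level-$c$ records that can be present at a given time are among the at most $2Q$ created in two specified epochs.

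\paragraph{Probes.} One register holds a {\em probe}. A probe started at position $t$ stores the full name of $a_t$ and counts its occurrences from $t$ on, beginning at $1$. There are two kinds.
\begin{itemize}
\item A {\em birth probe with guess $D$} succeeds if $D(t)=D$. It stops as soon as the cells that have ended and its count determine $D(t)$, or its count exceeds $D$. On success, it appends a record with level $D$ and cell $B_D(t)$ to the list.
\item A {\em check} of a level-$c$ record succeeds when its count reaches $\lceil c/V\rceil$. It fails if, before then, the record is deleted or the time since $\tau(t)$ exceeds $k^2$ times the count. On success the record is {\em promoted}: it is replaced, in the same place in the list, by a record of level $2c$ whose cell contains the old cell.
\end{itemize}
In both cases the new record gets a fresh fingerprint of $a_t$. If its level would be $h$, the algorithm {\em reports} $a_t$ instead of creating it.

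\paragraph{Processing position $t$.} First advance the clock and resolve the running probe if the advance ends it. Next, show $a_t$ to the probe if it is still running. Then generate the following {\em requests}, all at once and with independent coins.
\begin{itemize}
\item For each level $D$ such that $(a_t,B_D(t))$ is marked, request a birth probe with guess $D$ with probability $\kappa_D$.
\item For each record matching $a_t$, request a check with probability $\min\{1,R/c\}$, where $c$ is its level.
\end{itemize}
Requested checks with $c\le V$ succeed immediately and do not use the register. If the register is free, one of the other requests is granted. The rest are ignored.

\medskip
We use the following terms in the analysis. The {\em owner} of a record is the item whose fingerprint was taken, and a record always matches its owner. A check is {\em false} if its item is not the owner. A {\em lineage} is a sequence of records obtained from a birth by promotions, where a report counts as reaching level $h$. A {\em tenure} is a maximal part of a lineage with a single owner. Thus each tenure is begun by a birth probe or by a false check.

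For the next two lemmas we fix the clock, which also fixes all burst levels. For a position $t^*$, let $\mathcal B(t^*)$ be the event that a birth probe with the correct guess $D^*=D(t^*)$ is requested at $t^*$. It depends on one mark and one coin, and has probability $p$. Write $B^*=B_{D^*}(t^*)$. When conditioning on $\mathcal B(t^*)$, we call the following requests {\em special}:
\begin{itemize}
\item the request at $t^*$ itself;
\item if $\kappa_{D^*}>p$, the other birth requests that use the mark $(a_{t^*},B^*)$;
\item false checks, with item $a_{t^*}$, of records whose cell contains $B^*$.
\end{itemize}
All other requests are {\em ordinary}. Without conditioning, every request is ordinary. At most $2Q$ records of each level ever have a cell containing $B^*$, so
\begin{equation}\label{eq:special}
\Pr(\text{some special false check is requested}\mid\mathcal B(t^*))\le2kQ\cdot k^{-80}.
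\end{equation}

\begin{lemma}\label{lem:tenure}
The following hold for every position $t$, both unconditionally and conditioned on any $\mathcal B(t^*)$.
\begin{enumerate}
\item The expected number of ordinary false checks requested at $t$ is at most $p/V^2$.
\item Let $I\ni t$ be an interval in which $a_t$ occurs $f$ times. The expected number of tenures that are begun by an ordinary request at $t$ and reach level at least $z$ within $I$ is at most
$$
w(f,z)=p\min\left\{1,\left(\frac{8Rf}z\right)^2\right\}+\frac p{V^2}\min\left\{1,\left(\frac{8Vf}z\right)^2\right\}.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
A level-$c$ record present at $t$ has one of at most $129P$ cells. The item $a_t$ is eligible for any one of these with probability at most $\sum_{D\le c}(c/D)\,pVD\le kcpV$. For ordinary checks this bound survives the conditioning, since it involves only marks other than $(a_{t^*},B^*)$. Now fix all marks. Each of the at most $2Q$ relevant records gets a fresh fingerprint when it is created, and a request needs a further fresh coin. Summing over levels, the expectation in the first claim is at most
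$$
\sum_c129P\cdot kcpV\cdot2Q\cdot k^{-80}\cdot R/c\le p/V^2 .
$$

For the second claim, consider a level-$c$ record owned by $a_t$ and created during $I$. Given the history up to its creation, the probability that its owner promotes it within $I$ is at most $Rf/c$.

An ordinary birth request at $t$ with the correct guess has probability at most $p$. If it succeeds within $I$, its level is at most $2f$. Suppose $z>8f$, and round $z$ up to a power of two. To reach level $z$, the tenure needs promotions at levels $z/4$ and $z/2$, which have probability at most $(4Rf/z)(2Rf/z)$. This gives the first term of $w$. A false check that succeeds within $I$ produces a level of at most $2Vf$. The same argument for $z>8Vf$, with the first claim and $R\le V$, gives the second term.
\end{proof}

The function $w$ is nonincreasing in $z$, and
\begin{equation}\label{eq:w}
w(f,z)\le\frac{16pRf}z,\qquad w(f,z)\le\frac{128pR^2f^2}{z^2},\qquad\int_0^\infty w(f,z)\,dz\le32pRf .
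\end{equation}

Let $W(t,\ell)$ be the interval of positions whose time is within $\ell$ of $\tau(t)$. Call $t$ {\em regular} if
\begin{equation}\label{eq:regular}
F(W(t,\ell))\le250k^6H\ell\qquad\text{for all }\ell\ge1/P .
\end{equation}
A possible request at position $t$ is {\em contested} if the register is busy when the requests at $t$ are generated, or if a different request at $t$ needs the register. This event does not depend on the coin of the request in question.

\begin{lemma}\label{lem:contest}
Conditioned on any $\mathcal B(t^*)$, a possible request at a regular position $t$ is contested with probability $\Oh(k^{-4})$.
\end{lemma}
\begin{proof}
We bound the expected number of competing requests, made at positions $t'\le t$, by kind.

{\em Birth probes.} Let $D$ be the least level at which $t'$ and $t$ lie in the same cell. If the probe has not stopped, then $D<h$ and $a_{t'}$ occurs more than $D/2$ times in $W(t,D/P)$. By \eqref{eq:count} and \eqref{eq:regular}, there are $\Oh(k^6H/P)$ such $t'$ for each $D$. Each makes at most $kp$ ordinary birth requests in expectation, for a total of $\Oh(k^8/P)$. A competing special birth request must come from one of the last $D^*$ occurrences of $a_{t^*}$. Apart from the request at $t^*$, these contribute at most $D^*\kappa_{D^*}=1/V$. The request at $t^*$ is not counted as a competitor: we apply the lemma only to that request itself, or at positions where its probe has already stopped.

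{\em Checks by owners.} At each level $c>V$ there are at most $2Q$ relevant records. For each, a competing request must come from one of the last $c/V$ occurrences of its owner up to $t$. The total is at most $2kQR/V$.

{\em False checks.} If the count of the check lies in $[d,2d)$, then $t'\in W(t,2k^2d)$, and $a_{t'}$ occurs at least $d$ times there. Summing \eqref{eq:count} over powers of two $d$ leaves $\Oh(k^9H)$ possible $t'$. By Lemma~\ref{lem:tenure} they contribute $\Oh(k^9/V^2)$ ordinary requests. Special ones are covered by \eqref{eq:special}.
\end{proof}

\begin{lemma}\label{lem:heavy}
If $\|x\|^2\le kH^2$ and $x_i\ge H$, then with probability at least $1/100$ the item $i$ is reported no later than its $H$th occurrence.
\end{lemma}
\begin{proof}
Let $t_1<\cdots<t_H$ be the first $H$ occurrences of $i$, and put $y_j=\tau(t_j)$.

\medskip\noindent{\em Fixing the clock.} Any fixed $t$ is regular with probability at least $1-k^{-3}$. To see this, take a power of two $v\ge1$. Let $(t,t^+]$ and $(t^-,t]$ be the shortest intervals of these forms with $F>24v$, where they exist. By Lemma~\ref{lem:clock}, $T$ grows by more than $v$ on both, except with probability $2k^{-5}$. In that case $W(t,v/(k^6H))$ lies strictly between $t^-$ and $t^+$, and its frequency vector has norm at most $2\sqrt{24v}+1\le11\sqrt v$. A union bound over $v\le m^2$ gives \eqref{eq:regular}, since $k^6H\ge P$.

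By Markov's inequality, with probability at least $1-2/k$ we have $\tau(m)\le H$ and at most $H/k^2$ of the $t_j$ are irregular. Fix such a clock.

\medskip\noindent{\em Good starting points.} Call $j$ {\em $\alpha$-steady} if $y_{j+d}-y_j\le\alpha d$ for all $1\le d\le H-j$. By Lemma~\ref{lem:maximal} with $E=[0,H]$, at most $H/\alpha$ indices are not $\alpha$-steady. Call $j$ {\em usable} if it is $k^2$-steady and $t_j$ is regular. At most $2H/k^2$ indices are unusable.

For each class $\gamma>2/P$, define
$$
\lambda_\gamma(y)=\sum_{t:\,\tau(t)<y}w\left(x_{a_t},\frac{y-\tau(t)}\gamma\right),\qquad E_\gamma=\left\{y:\lambda_\gamma(y)>\frac s{8J}\right\}.
$$
By \eqref{eq:w}, $\int\lambda_\gamma\le32\gamma pR\|x\|^2\le32\gamma RkH$. Hence $|E_\gamma|\le\gamma H/(256J)$. Let $Y_\gamma(j)$ be the first time $y>y_j$ of an update such that
\begin{equation}\label{eq:slow}
y-y_j\ge\frac\gamma{16}\,\#\{l:y_j\le y_l<y\},
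\end{equation}
if there is one. Call $j$ {\em crowded} if, for some $\gamma$, this time exists and $[y_j,Y_\gamma(j)]\subset E_\gamma$. Lemma~\ref{lem:maximal}, applied for each $\gamma$, shows that at most $H/16$ indices are crowded.

Call $j\le H/2$ {\em good} if it is usable, $16$-steady and not crowded, and if for every level $c<h$ at least half of the indices in $[j+2c,j+3c)$ are usable. By averaging, the last condition excludes at most $4H/k^2$ indices per level. So at least $H/4$ indices are good.

\medskip\noindent{\em Following one lineage.} Fix a good $j$ and condition on $\mathcal B(t_j)$. We show that with probability at least $1/2$ the request at $t_j$ leads to a report of $i$ by position $t_H$. Call the resulting lineage {\em ours}, and call the lineages ahead of it in the list {\em senior}. Draw in advance the coins that our record of each level would use at each position. We first exclude five events, each of probability $\Oh(1/k)$.

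\begin{enumerate}
\item[(a)] The request at $t_j$ is contested, or a special false check is requested, or another special birth request has the correct guess. These are bounded by Lemma~\ref{lem:contest}, by \eqref{eq:special}, and by $1/V$ using \eqref{eq:burst}, respectively.

\item[(b)] For some $c$, an ordinary false check of a level-$c$ record starts and succeeds within $W(t_j,128c)$. Its item must occur at least $c/V$ times there. By \eqref{eq:count} and \eqref{eq:regular} there are $\Oh(k^6HV)$ possible starting positions. Lemma~\ref{lem:tenure} gives probability $\Oh(k^6/V)$ per level.

\item[(c)] For some $c$, at least $Q-1$ tenures are begun by ordinary requests and reach level $c$ within $W(t_j,384c)$. By Lemma~\ref{lem:tenure} and \eqref{eq:w}, the expected number of such tenures in an interval $I$ is at most $16pRF(I)/c$. Here this is $\Oh(Rk^6)$, so the probability is $\Oh(R/k^3)$ per level.

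\item[(d)] For some $c$, a tenure is begun by an ordinary request and reaches level $c$ within $W(t_j,2c/P)$. The same calculation gives probability $\Oh(Rk^6/P)$ per level.

\item[(e)] For some $c$ with $D(t_j)\le c<h$, there is no usable $l\in[j+2c,j+3c)$ such that our level-$c$ coin at $t_l$ calls for a check and that request is uncontested. The probability that none of these coins calls for a check is at most $e^{-R/2}\le k^{-2}$. A birth probe started at $t_j$ has stopped by $t_{j+D(t_j)}$, so Lemma~\ref{lem:contest} applies. It shows that the expected number of these coins that call for a contested check is $\Oh(R/k^4)$.
\end{enumerate}

Suppose none of (a)--(e) occurs. The birth probe is then granted. If $D(t_j)=h$, it reports $i$ as soon as its count exceeds $h/2$, and we are done. Otherwise it creates our first record by position $t_{j+D(t_j)}$, subject to the three rules. It holds the register until then, so every senior lineage was born from a request before $t_j$.

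Consider a level-$c$ record of our lineage or a senior one, present at or after $t_j$. Its cell starts no later than $y_j$, so its whole life lies within $W(t_j,128c)$. By (a) and (b), none of these lineages changes owner from $t_j$ on. In particular our lineage is always owned by $i$, and each senior tenure was begun by an ordinary request before $t_j$.

A check started at a usable $t_l$ does not run out of time, because $l$ is $k^2$-steady. By (e) and induction on $c$, unless our lineage is removed by one of the three rules,
\begin{equation}\label{eq:progress}
\text{it has passed level $c$ by the end of position }t_{j+4c-1}.
\end{equation}
Indeed, it has reached level $c$ before $t_{j+2c}$, and a check started by $t_{j+3c-1}$ needs at most $c$ occurrences. Taking $c=h/2$ gives a report before $t_H$. It remains to consider the three rules.

By \eqref{eq:progress} and $16$-steadiness, our level-$c$ record has age at most $64c+c/P$, so it does not expire. Any other level-$c$ record created in the same epoch as ours belongs to a tenure counted in (c), so the quota does not discard it. A senior level-$c$ record in class $2/P$ at a time $y\ge y_j$ would belong to a tenure counted in (d). So our record is not removed for lack of capacity in that class.

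Finally, suppose that it is removed for lack of capacity in a class $\gamma>2/P$, at time $y$ and level $c$. Its age exceeds $\gamma c/2$, so
$$
y-y_j>\gamma c/2-c/P\ge\gamma c/4 .
$$
With \eqref{eq:progress} this gives \eqref{eq:slow}, and hence $y\ge Y_\gamma(j)$. At time $y$ there are $s$ senior records in class $\gamma$. If the tenure of one of them was begun by a request at $t<t_j$, then its age is at least $y-\tau(t)$. Its level is therefore at least $(Y_\gamma(j)-\tau(t))/\gamma$. By Lemma~\ref{lem:tenure}, the expected number of tenures begun by ordinary requests that ever do this is at most
$$
\sum_{t<t_j}w\left(x_{a_t},\frac{Y_\gamma(j)-\tau(t)}\gamma\right)\le\inf_{y'\in[y_j,Y_\gamma(j)]}\lambda_\gamma(y')\le\frac s{8J},
$$
where the last step holds because $j$ is not crowded. This one estimate covers all $y$ and $c$. By Markov's inequality and a union bound over the classes, removal in this way has probability at most $1/8$. The total failure probability is $1/8+\Oh(1/k)\le1/2$.

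\medskip\noindent{\em Combining the starting points.} Remove the conditioning on $\mathcal B(t_j)$. Let $N$ count the good $j$ for which $\mathcal B(t_j)$ occurs, and let $N'\le N$ count those that also lead to a timely report. Then $\E N'\ge(H/4)\cdot p/2=1/8$.

Two distinct events $\mathcal B(t_j)$ and $\mathcal B(t_l)$ have joint probability $p^2$, unless they use the same mark at a level $D$ with $\kappa_D>p$. In that case $D<h$, the joint probability is $p/(VD)$, and by \eqref{eq:burst} there are at most $D$ such $l$ for each $j$. So $\E N^2\le\frac12+\frac14+\frac1{2V}\le1$. By Cauchy--Schwarz, $\Pr(N'>0)\ge1/64$. Allowing for the choice of clock proves the lemma.
\end{proof}

\begin{lemma}\label{lem:space}
The algorithm can be implemented in $\Oh(k\lg^5k)$ bits in the worst case.
\end{lemma}
\begin{proof}
The clock and the quota counters take $\Oh(L\lg k)$ bits. The probe and the seed for the marks take $\Oh(L)$ bits. Eligibility can be tested in $\Oh(L)$ working bits by enumerating subcells. Given the current time and its level, a record has only $\Oh(P)$ possible cells, so the record takes $\Oh(\lg k)$ bits. Records are re-encoded one at a time when the clock advances. There are $\Oh(sJ)=\Oh(k\lg^4k)$ of them.
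\end{proof}

We call this algorithm the {\em detector} with threshold $H$. Its guarantees are as follows.

\begin{theorem}\label{thm:detector}
Let $H$ be a power of two and $k\ge\max\{2,\lg(nm)\}$. There is an insertion-only streaming algorithm that uses $\Oh(k\lg^5k)$ bits and reports items as the stream passes, such that for every item $i$:
\begin{enumerate}
\item if $\|x\|^2\le kH^2$ and $x_i\ge H$, then $i$ is reported by its $H$th occurrence with probability at least $1/100$;
\item on every stream, $i$ is reported with probability $\Oh((x_i/H)^3\lg^2k)$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $H>m$ there is nothing to report. Otherwise the space bound and the first claim are Lemmas~\ref{lem:space} and~\ref{lem:heavy}. By Lemma~\ref{lem:tenure} and \eqref{eq:w}, the expected number of reports of $i$ is at most $x_i\,w(x_i,h)=\Oh(R^2x_i^3/H^3)$.
\end{proof}

\subsection{Sampling in proportion to $x_i^2$}\label{sec:sampler}

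We now apply precision sampling \cite{AKO11,JST11}. The cubic decay in Theorem~\ref{thm:detector} ensures that few items are reported, so we can store their names and count them exactly. Assume $\eps$ is below a small absolute constant, and put $L=\lg(nm/\eps)$.

A {\em trial} works as follows. Choose pairwise independent $u_1,\ldots,u_n$, uniform on $\{1/M,2/M,\ldots,1\}$. Here $M$ is the least power of two above $(Cm/\eps)^2$, with $C$ from Lemma~\ref{lem:norm}. Replace each occurrence of $i$ by $\mu_i=\lceil1/(\eps\sqrt{u_i})\rceil$ occurrences. The expanded stream has frequencies $z_i=\mu_ix_i$ and length $\mathrm{poly}(m/\eps)$. We have $\E\mu_i^2=\Oh(L/\eps^2)$ and
\begin{equation}\label{eq:tail}
\Pr(\mu_i\ge v)\le\frac{(1+\eps)^2}{\eps^2v^2}\quad(v>0),\qquad
\Pr(\mu_i\ge v)\ge\frac1{\eps^2v^2}-\frac1M\quad(v\ge1/\eps).
\end{equation}

Let $k=C'L/\eps^2$ for a large constant $C'$. Run a clock $T$ from Lemma~\ref{lem:clock} on the expanded stream. For each power of two $H$, start a {\em group} of $\Oh(\lg(1/\eps))$ independent detectors with threshold $H$ just after $T$ first exceeds $H^2$. Discard the group once $T$ exceeds $k^6H^2$. Each detector has a table that stores the first $\Oh(\eps^{-2}\lg^2k)$ distinct items it reports, and counts their subsequent occurrences.

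Independently, compute the estimate $r$ of Lemma~\ref{lem:norm} for the original stream, and put $\theta=r\eps^{-3/2}$. At the end, output any item whose counter in a surviving table is at least $\theta$. If there is none, the trial fails.

\begin{lemma}\label{lem:trial}
A trial uses $\Oh(k\lg^6k\,\lg(1/\eps))$ bits. There is a number $\rho=\Omega(\eps)$, depending on the stream but not on $i$, such that the trial outputs each $i$ with probability $(1\pm\Oh(\eps))\,\rho\,x_i^2/\|x\|^2$.
\end{lemma}
\begin{proof}
At most $3\lg k+1$ groups are alive at once, and a table takes $\Oh(k\lg^2k)$ bits. With Theorem~\ref{thm:detector} this gives the space bound.

Fix $r$. A counter for $i$ never exceeds $z_i$, so \eqref{eq:tail} gives
\begin{equation}\label{eq:upper}
\Pr(\text{output }i\mid r)\le(1+\eps)^2\,\eps x_i^2/r^2 .
\end{equation}

For the lower bound, suppose that $r\ge\|x\|$ and $x_i\ge1$. By \eqref{eq:tail}, the event $(1-\eps)z_i\ge\theta$ has probability at least $(1-3\eps)\eps x_i^2/r^2$. Condition on a value of $u_i$ for which it holds. Let $H$ be the power of two with $\eps z_i/16<H\le\eps z_i/8$. Note that $H\ge1$, since $z_i\ge\eps^{-3/2}$. Every $u_j$ with $j\ne i$ is still uniform, so
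$$
\sum_{j\ne i}\Pr(z_j\ge\theta)=\Oh(\eps),\qquad
\E\sum_{j\ne i}z_j^2=\Oh(\eps L\theta^2),
$$
and, by integrating the tail in \eqref{eq:tail},
$$
\E\sum_{j\ne i}\min\{1,(z_j/H)^3\}=\Oh\left(\frac{\|x\|^2}{\eps^2H^2}\right)=\Oh(1/\eps).
$$
Thus, except with probability $\Oh(\eps)$,
\begin{equation}\label{eq:nice}
z_j<\theta\ \text{ for all }j\ne i,\qquad\|z\|^2\le(1+L)z_i^2\le kH^2,\qquad\sum_{j\ne i}\min\{1,(z_j/H)^3\}\le\eps^{-2}.
\end{equation}
Fix values $u_j$ satisfying \eqref{eq:nice}.

The final value of $T$ has expectation at most $k^5H^2$. So the group with threshold $H$ is discarded with probability at most $1/k\le\eps$. Next, consider the first position at which the squared norm of the expanded stream exceeds $24H^2$. By Lemma~\ref{lem:clock}, the group has been started by the end of that position, except with probability $k^{-5}$. It then misses at most $\sqrt{24}H+1\le6H$ occurrences of $i$.

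Fix a clock $T$ with both properties. The detectors of the group now see a fixed suffix, of squared norm at most $kH^2$, in which $i$ occurs at least $H$ times. Each reports $i$ within $H$ occurrences with probability at least $1/100$. By \eqref{eq:nice} and Theorem~\ref{thm:detector}, each reports $\Oh(\eps^{-2}\lg^2k)$ distinct items in expectation. With a large enough constant in the table size, its table overflows with probability at most $1/200$. Hence, with probability at least $1-\eps$, some table holds a counter for $i$ of value at least
$$
z_i-7H\ge(1-\eps)z_i\ge\theta .
$$
No other item can reach $\theta$, so $i$ is output. We have shown that
\begin{equation}\label{eq:lower}
\Pr(\text{output }i\mid r)\ge(1-\Oh(\eps))\,\eps x_i^2/r^2\qquad\text{whenever }r\ge\|x\|.
\end{equation}

Put $\rho=\eps\|x\|^2\E(r^{-2}\mathbf 1_{r\ge\|x\|})$. Lemma~\ref{lem:norm} gives $\rho\ge\eps/(2C^2)$. By the same lemma and \eqref{eq:upper}, the values $r<\|x\|$ contribute only $\Oh(\eps^2)\,x_i^2/\|x\|^2$ to the probability of outputting $i$. Averaging \eqref{eq:upper} and \eqref{eq:lower} over the remaining values of $r$ completes the proof.
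\end{proof}

\begin{theorem}\label{thm:sampler}
For all $\eps,\delta\in(0,1/2)$, there is an $\ell_2$ sampler for insertion-only streams with relative error $\eps$ and failure probability $\delta$ that uses
$$
\Oh\left(\eps^{-3}\lg(1/\eps)\,\lg(1/\delta)\cdot L\,\lg^6(L/\eps)\right)
$$
bits, where $L=\lg(nm/\eps)$. In particular, for constant $\eps,\delta$ and $m=\mathrm{poly}(n)$, the space complexity of $\ell_2$ sampling lies between $\Omega(\lg n)$ and $\Oh(\lg n\,(\lg\lg n)^6)$.
\end{theorem}
\begin{proof}
Run $\Oh(\eps^{-1}\lg(1/\delta))$ independent trials in parallel, and return the output of the first that does not fail. By Lemma~\ref{lem:trial}, all of them fail with probability at most $\delta$. Conditioned on success, the answer is distributed as the output of a single trial conditioned on its success. It therefore equals $i$ with probability $(1\pm\Oh(\eps))\,x_i^2/\|x\|^2$. Dividing $\eps$ by a suitable constant gives the theorem.
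\end{proof}

\end{document}
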